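# A counting proof of the Brightwell–Luczak theorem on order-invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brightwell and Luczak proved that a causal set in which every element is incomparable with at most $k$ others has exactly one order-invariant measure. We give a half-page proof that uses no correlation inequality and no theory of extremal measures. Its only estimate is that a $k$-element poset has between $1$ and $k!$ linear extensions. It gives existence, uniqueness and an exponential rate of convergence together. A separate short argument weakens the hypothesis from bounded to sublinear incomparability, and we show that no linear bound suffices. We also give a short proof of Brightwell and Luczak's criterion for trees.

## 1. Introduction

A *causal set* is a countably infinite poset $P$ in which every set $D(x)=\{y:y<x\}$ is finite. Write $I(x)$ for the set of elements incomparable with $x$.

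A *stem* is a finite down-set. There are stems of every size. An *ordered stem* is a linear extension of a stem, written as a word $u$, and $\bar u$ is its set of letters. Let $W_n$ be the set of ordered stems of length $n$.

Let $\Omega$ be the set of infinite words all of whose prefixes are ordered stems. Its $\sigma$-field is generated by the events $[u]$ that the word begins with $u$. A probability measure $\mu$ on $\Omega$ is *order-invariant* if $\mu[u]$ depends only on $\bar u$. It is *faithful* if the word almost surely lists all of $P$.

For a stem $B$, let $\nu_B$ be the uniform measure on its linear extensions. Thus $\nu_B[u]$ is the proportion of them that begin with $u$.

The main existence and uniqueness theorem of Brightwell and Luczak [3, Theorem 8.1] is the first assertion below.

**Theorem 1.** *Let $P$ be a causal set and $k\ge1$ an integer with $|I(x)|\le k$ for all $x$. Then $P$ has exactly one order-invariant measure $\mu$.*

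*Moreover, $\mu$ is faithful, and for all $w\in W_m$, all $j\geq1$ and all stems $B$ with $|B|\ge m+jk$,*
$$\bigl|\nu_B[w]-\mu[w]\bigr|\le(1-1/k!)^j .$$

### Previous work

The only earlier proof I know is the one in [3]. It rests on three substantial results.

1. Brightwell's theorem [2] that, under this hypothesis, probabilities in uniform linear extensions converge along every exhausting sequence of stems, to a limit independent of the sequence.
2. The characterisation of extremal order-invariant measures by almost sure convergence of finite uniform measures [4, Theorem 7.2 and Corollary 7.4].
3. The representation of every order-invariant measure as a mixture of extremal ones [4]. This passes from a unique extremal measure to a unique measure.

The paper [2] works with the correlation inequalities of Graham–Yao–Yao and Fishburn. My description of it follows the accounts in [3] and [6].

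### What is new

**The proof of Theorem 1 (Sections 2 and 3)** uses none of these three results. Its only outside ingredient is Kolmogorov's extension theorem. It also yields result 1 for causal sets, with a rate of convergence.

The final step is the classical Markov–Doeblin contraction argument (see [8]). Related positivity criteria are standard for Bratteli diagrams [1, Section 4], and order-invariant measures are the central measures on the diagram of stems (see [10]). The contribution here is the observation that a trivial count over $k$ steps supplies the required positivity.

**Theorem 2 (Section 4)** is, to my knowledge, new. It gives existence and uniqueness as soon as $|I(x)|=o(|D(x)|)$ along one sequence of elements with $|D(x)|\to\infty$. Its proof uses the FKG inequality.

**Section 5** covers the other two criteria of [3]: the general existence theorem, where the argument is theirs, and the classification of trees, where the argument is shorter.

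The proof of Theorem 1 does not use Sections 4 and 5.

## 2. Two consequences of the definitions

This section applies to any causal set. Let $e(Q)$ be the number of linear extensions of a finite poset $Q$. Then $\nu_B[u]=e(B\setminus\bar u)/e(B)$ if $\bar u\subseteq B$, and $\nu_B[u]=0$ otherwise. In particular, $\nu_B[u]$ depends only on $\bar u$.

**Averaging.** Let $\rho$ be either an order-invariant measure or a measure $\nu_B$ with $|B|\ge n$. Under $\rho$, given the set of the first $n$ letters, their order is a uniform linear extension of that set. Hence, for every ordered stem $w$ of length at most $n$,
$$\rho[w]=\sum_{u\in W_n}\rho[u]\,\nu_{\bar u}[w].\tag{1}$$

**Limits.** Suppose that $|B_j|\to\infty$ and that, for each $m$, the law of the first $m$ letters under $\nu_{B_j}$ converges in total variation. When $W_m$ is finite, this just means that each $\nu_{B_j}[w]$ converges. The limiting laws are consistent, so by Kolmogorov's theorem they define a probability measure on $\Omega$. It is order-invariant because $\nu_{B_j}[w]$ depends only on $\bar w$.

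## 3. Proof of Theorem 1

**Step 1. Every stem $A$ of size $n$ lies in every stem $B$ of size $n+k$.**

Suppose $x\in A\setminus B$. Then $|B\setminus A|>k$. Each $y\in B\setminus A$ is incomparable with $x$, since $y<x$ would put $y$ in $A$, and $x<y$ would put $x$ in $B$. This contradicts $|I(x)|\le k$.

It follows that each $W_n$ is finite. Taking $A=D(x)\cup\{x\}$ also shows that every word in $\Omega$ contains every element $x$.

**Step 2. A lower bound.**

Put $\delta=1/k!$, and let $B$ be a stem of size $n+k$. By Step 1, every $u\in W_n$ can be completed to a linear extension of $B$. It has at most $k!$ completions, so $e(B)\le k!\,|W_n|$. Therefore
$$\nu_B[u]\ge\frac{\delta}{|W_n|}\qquad\text{for all }u\in W_n.\tag{2}$$

**Step 3. Contraction.**

Fix $w\in W_m$. For $n\ge m$, let $J_n\subseteq[0,1]$ be the smallest closed interval containing $\nu_A[w]$ for all stems $A$ of size $n$. By (1), these intervals are nested, and each contains $\rho[w]$ for every order-invariant measure $\rho$.

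For a stem $B$ of size $n+k$, write (1) as
$$\nu_B[w]=\frac{\delta}{|W_n|}\sum_{u\in W_n}\nu_{\bar u}[w]\;+\;\sum_{u\in W_n}\Bigl(\nu_B[u]-\frac{\delta}{|W_n|}\Bigr)\nu_{\bar u}[w].$$
The first term does not depend on $B$. In the second, the coefficients are non-negative by (2) and sum to $1-\delta$, so this term lies in the interval $(1-\delta)J_n$. Hence
$$\operatorname{length}(J_{n+k})\le(1-\delta)\operatorname{length}(J_n).$$

The intervals therefore shrink to a single point, which we call $\mu[w]$. If $|B|\ge m+jk$, then $\nu_B[w]$ and $\mu[w]$ both lie in $J_{m+jk}$, whose length is at most $(1-\delta)^j$. This is the stated bound.

By Section 2, the limits $\mu[w]$ define an order-invariant measure, which is faithful by Step 1. Any order-invariant $\rho$ has $\rho[w]\in\bigcap_nJ_n=\{\mu[w]\}$ for every $w$, so $\rho=\mu$. ∎

**Remark.** By Step 1, the relative order of finitely many given elements is determined by a prefix of fixed length. So for any finite Boolean combination $R$ of events "$a$ precedes $b$", we have $\nu_B(R)\to\mu(R)$ exponentially fast as $|B|\to\infty$. This convergence is the result that [3] imports from [2].

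## 4. Sublinear incomparability suffices

Example 5 of [3], taken from [2], shows that finiteness of every $I(x)$ does not imply uniqueness. We show that the threshold is linear growth. For any causal set, let $C_n$ be the intersection of all stems of size $n$. It is itself a stem.

**Theorem 2.** *If $\limsup_n|C_n|/n=1$, then $P$ has exactly one order-invariant measure $\mu$, and $\nu_B[w]\to\mu[w]$ for every $w$ as $|B|\to\infty$.*

*The hypothesis holds whenever there are elements $x_j$ with $|D(x_j)|\to\infty$ and $|I(x_j)|/|D(x_j)|\to0$.*

This covers the posets of Theorem 1. It also covers the stacks of finite posets discussed in [3, Section 8], for which $|C_n|=n$ infinitely often. Some sets $I(x)$ may be infinite, and $\mu$ need not be faithful: an example is an infinite chain together with an isolated point [3, Example 4].

Write $(a)_m=a(a-1)\cdots(a-m+1)$. The next lemma is a special case of Chan and Pak's generalised Fishburn inequality [5, Theorem 3.4]. We include a proof by Shepp's method [9]. It uses the FKG inequality [7] in this form: if $X$ is a down-set and $Y$ an up-set in a finite distributive lattice $L$, then $|X\cap Y|\,|L|\le|X|\,|Y|$.

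**Lemma 3.** *If $A\subseteq B$ are stems and $w\in W_m$ with $m\le|A|$, then*
$$(|A|)_m\,\nu_A[w]\le(|B|)_m\,\nu_B[w].$$

*Proof.* We may assume that $S=\bar w$ lies in $A$, since otherwise the left side is zero. For a finite poset $Q$, let $F_N(Q)$ count the weakly order-preserving maps $Q\to\{1,\dots,N\}$.

These maps on $B$ form a distributive lattice under pointwise minimum and maximum. Let $X$ be the down-set of maps equal to $1$ on $S$, and $Y$ the up-set of maps equal to $N$ on $B\setminus A$. Since $S$ is a down-set of $B$ and $B\setminus A$ is an up-set disjoint from it, the FKG inequality reads
$$F_N(A\setminus S)\,F_N(B)\le F_N(B\setminus S)\,F_N(A).$$
There are $e(Q)\binom N{|Q|}$ injective order-preserving maps on $Q$, and $O(N^{|Q|-1})$ others. Letting $N\to\infty$ gives
$$\frac{e(A\setminus S)}{(|A|-m)!}\cdot\frac{e(B)}{|B|!}\le\frac{e(B\setminus S)}{(|B|-m)!}\cdot\frac{e(A)}{|A|!},$$
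which rearranges to the claim. ∎

*Proof of Theorem 2.* Fix $m$. For $n$ with $|C_n|\ge m$, put $\theta_n=(|C_n|)_m/(n)_m$. Then $\limsup\theta_n=1$.

Let $\rho$ be an order-invariant measure, or a measure $\nu_B$ with $|B|\ge n$. Applying Lemma 3 to $C_n\subseteq\bar u$ in each term of (1) gives
$$\rho[w]\ge\theta_n\,\nu_{C_n}[w]\qquad\text{for all }w\in W_m.$$
The right side does not depend on $\rho$ and has total mass $\theta_n$. So for any two such $\rho$, the laws of the first $m$ letters are within $1-\theta_n$ in total variation.

This proves uniqueness. It also shows that these laws under $\nu_B$ are Cauchy as $|B|\to\infty$, so Section 2 gives existence and convergence.

For the last assertion, note that a stem omitting $x$ lies in $D(x)\cup I(x)$. Hence $C_n\supseteq D(x_j)\cup\{x_j\}$ for $n=|D(x_j)|+|I(x_j)|+1$. ∎

**Proposition 4.** *For every $\varepsilon>0$ there is a causal set of width two that has uncountably many order-invariant measures and satisfies $|I(x)|\le2\varepsilon(|D(x)|+1)+1$ for all $x$.*

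*Proof.* We confine the coin-tossing example [3, Example 1] to a cone. Put $\lambda=1+\varepsilon$. Take chains $b_1<b_2<\cdots$ and $c_1<c_2<\cdots$, and add the relations $b_i<c_j$ and $c_i<b_j$ whenever $j>\lambda i$. This is a partial order. An element of index $i$ lies above at least $i-1$ elements, and is incomparable with at most $(\lambda-\lambda^{-1})i+1\le2\varepsilon i+1$ elements.

The set $\{b_1,\dots,b_r,c_1,\dots,c_s\}$ is a stem exactly when $r\le\lambda(s+1)$ and $s\le\lambda(r+1)$.

Choose $q$ with $\lambda^{-1}<q/(1-q)<\lambda$. Build a word by independently taking, at each step, the next $b$ with probability $q$ and the next $c$ otherwise. Let $r_n,s_n$ count the two kinds of letter after $n$ steps. By the strong law of large numbers, $r_n-\lambda s_n$ and $s_n-\lambda r_n$ tend to $-\infty$ almost surely. So for some $M$, with positive probability both stay at most $M$ forever.

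An initial run of $N\ge M/\varepsilon$ pairs $bc$ passes only through stems and lowers both quantities by $\varepsilon N\ge M$. Hence the word lies in $\Omega$ with positive probability. Condition on this event.

The probability of an ordered stem with counts $(r,s)$ is now proportional to $q^r(1-q)^s$ times the probability that the walk started at $(r,s)$ visits only stems. So the conditioned measure is order-invariant. Under it $r_n/n\to q$ almost surely, so different values of $q$ give different measures. ∎

## 5. The other two criteria of Brightwell and Luczak

The first is included for completeness, with its original proof.

**Theorem 5** ([3, Theorem 7.1]). *Suppose $P$ has an infinite down-set $Y$ such that $Y\setminus A$ has finitely many minimal elements for each stem $A\subseteq Y$. Then $P$ has an order-invariant measure.*

*Proof.* By induction, $Y$ has finitely many ordered stems of each length. Take stems $B_j\subseteq Y$ with $|B_j|\to\infty$. Pass to a diagonal subsequence along which every $\nu_{B_j}[w]$ converges, and apply Section 2. ∎

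A *downward-branching tree* is a causal set $T$ in which each element $x$ has exactly one upper cover $x^+$, and any two elements have a common upper bound. Fix a minimal element $x_0$, and put $x_{j+1}=x_j^+$. The stems $T_j=D(x_j)\cup\{x_j\}$ increase to $T$. For $j\ge1$, put
$$A_j=D(x_j)\setminus T_{j-1},\qquad t_j=|A_j|/|D(x_j)|.$$

**Theorem 6** ([3, Proposition 9.3]). *The tree $T$ has an order-invariant measure if and only if $\sum t_j<\infty$. The measure is then unique and faithful.*

We keep the shuffle decomposition and the upper bound used in [3]. A total variation estimate replaces the construction of transition probabilities and the checks that they sum to one and are order-invariant.

*Proof.* An element outside $T_j$ is either above all of $T_j$ or incomparable with all of it. So in a linear extension of a stem $B\supseteq T_j$, the elements of $T_j$ can be rearranged, within their positions, into any linear extension of $T_j$. Under $\nu_B$, the order induced on $T_j$ is therefore uniform and independent of the set of those positions. In particular,
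$$\nu_B[w]\le\nu_{T_j}[w]\qquad\text{whenever }\bar w\subseteq T_j\subseteq B.\tag{3}$$

Under $\nu_{T_j}$, the element $x_j$ is last, and the mutually incomparable sets $A_j$ and $T_{j-1}$ are uniformly shuffled. So each position but the last holds an element of $A_j$ with probability $t_j$. This has two consequences.

(a) By induction, $\nu_{T_j}[x_0]=\prod_{i=1}^j(1-t_i)$.

(b) For $m\le|T_{j-1}|$, the laws of the first $m$ letters under $\nu_{T_j}$ and $\nu_{T_{j-1}}$ are within $mt_j$ in total variation. Indeed, restricting to $T_{j-1}$ changes these letters only if one of them lies in $A_j$.

If $\sum t_j<\infty$, then by (b) and Section 2 the measures $\nu_{T_j}$ converge to an order-invariant measure $\mu$.

Now let $\rho$ be any order-invariant measure on $T$. Consider the event that $x$ is in position $i\le n$ and $x^+$ is not among the first $n$ letters. On this event, $x$ is maximal among those letters. Moving it to each of the positions $i,\dots,n$ gives $n-i+1$ disjoint events of equal probability, so the event has probability at most $1/(n-i+1)$.

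Letting $n\to\infty$, we see that the set of letters is almost surely closed under $x\mapsto x^+$. Being a non-empty down-set, it is then all of $T$. Thus $\rho$ is faithful.

Consequently, the first $n$ letters contain $T_j$ with probability tending to $1$ as $n\to\infty$. By (1) and (3),
$$\rho[w]\le\nu_{T_j}[w]\qquad\text{whenever }\bar w\subseteq T_j.\tag{4}$$

By faithfulness, $x_0$ occurs in some ordered stem of positive probability. Moving $x_0$ to the front shows that $\rho[x_0]>0$. By (4) and (a), $\prod_{i\ge1}(1-t_i)>0$, so $\sum t_i<\infty$.

Finally, letting $j\to\infty$ in (4) gives $\rho[w]\le\mu[w]$ for all $w$. Both sides sum to $1$ over each $W_m$, so $\rho=\mu$. ∎
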